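\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\HP}{{\sf HP}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\res}{{\upharpoonright}}

\title[The strength of Harrington's Principle]{The Strength of Harrington's Principle: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E55, 03E30}
\keywords{Harrington's Principle, remarkable cardinal, admissible ordinal, reshaping, almost disjoint forcing, $Z_2$, $Z_3$.}

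\begin{document}

\begin{abstract}
Write $Z_2$ and $Z_3$ for second and third order arithmetic, and \HP\ for Harrington's Principle: for some real $x$, all $x$-admissible ordinals are cardinals of $L$. Cheng and Schindler proved that $Z_2+\HP$ has the consistency strength of \ZFC, and that $Z_3+\HP$ has that of a remarkable cardinal. We give a simpler proof. The central step of their argument, the distributivity of a reshaping forcing, is removed. In its place we observe that if the forcing collapsed $\omega_1$, then a generic over a suitable countable model would itself be a condition, and this condition would refute the collapse. All the coding is done by a single lemma.
\end{abstract}

\maketitle

\section{Introduction}

The exact correspondence between determinacy and large cardinals begins with analytic games.

\begin{theorem}
{\bf (Martin, Harrington}, see \cite{Harrington}{\bf )} Over {\sf ZF}, analytic determinacy is equivalent to the existence of $0^\sharp$.
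\end{theorem}

Harrington's half of the proof passes through a statement about admissible ordinals.

\begin{definition}
{\em Harrington's Principle} \HP\ says that for some real $x$, each $x$-admissible ordinal is an $L$-cardinal.
\end{definition}

\begin{theorem}
{\bf (Silver}, see \cite{Harrington}{\bf )} Over {\sf ZF}, if \HP\ holds then $0^\sharp$ exists.
\end{theorem}

To measure how much of the power set axiom Silver's theorem needs, one uses the set theoretic versions of higher order arithmetic.

\begin{definition}
Let $\ZFC^-$ be set theory without the power set axiom, formulated with Collection and the well-ordering principle.
\begin{enumerate}[(i)]
\item $Z_2$ adds to $\ZFC^-$ that all sets are countable.
\item $Z_3$ adds to $\ZFC^-$ that $\mathcal P(\omega)$ exists and all sets have size at most $\beth_1$.
\end{enumerate}
\end{definition}

Silver's theorem is provable in fourth order arithmetic \cite{CS}. At the two lower levels the situation is as follows.

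\begin{theorem}\label{main}
{\bf (Cheng--Schindler}, \cite{CS}{\bf )}
\begin{enumerate}[(1)]
\item $Z_2+\HP$ and \ZFC\ are equiconsistent.
\item $Z_3+\HP$ and $\ZFC\,+$ ``there is a remarkable cardinal'' are equiconsistent.
\end{enumerate}
\end{theorem}

The difficulty lies in building a model of $Z_3+\HP$. Cheng \cite{Cheng} does this by set forcing, from a stronger hypothesis. The proof from the optimal hypothesis in \cite{CS} collapses a remarkable cardinal to $\omega_1$, collapses all larger cardinals, codes the result by a subset of $\omega_1$, reshapes that set, and codes it by a real. Its core is the proof that the reshaping forcing is $\omega$-distributive, which adapts the marking technique of Shelah and Stanley \cite{SS}. One builds a generic $q$ over a countable model whose $\omega_1$ is $\delta$. For $q$ to be a condition, $\delta$ must be collapsed soon in $L(q)$. So $q$ is made to mark a cofinal $\omega$-sequence in $\delta$, and a diagonal intersection of the clubs of the model is used to tell the intended marks from accidental ones.

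In this paper we prove Theorem \ref{main} with two simplifications.

First, no marking is needed. It suffices that the reshaping forcing preserve $\omega_1$, so suppose that it does not. Then {\em every} generic $q$ over the countable model, below a condition forcing the collapse, collapses $\delta$. Hence $q$ is a condition. But $q$ decides the collapsing function and bounds its range by $\delta$, which is absurd. This is Claim \ref{key}. We do not know of an earlier use of this argument, although the remark that nothing needs to be marked when $\delta$ is already collapsed occurs in \cite[(2.3)]{SS}.

Second, we code a function on {\em all} codes for ordinals, so that no canonical almost disjoint families have to be constructed and recovered. One lemma, Lemma \ref{coding}, then replaces the three separate codings in the original proof, and the concluding case analysis disappears.

The order of the forcing steps, the use of a minimal ground model, the idea of restricting admissibles in the definition of reshaping, and the idea of the lower bounds all come from \cite{CS}. Almost disjoint forcing is due to Jensen and Solovay \cite{JS}, and reshaping to Jensen \cite{BJW}. No result of \cite{CS} is assumed. We do not treat the stronger principles $\HP(\varphi)$ which are also studied there.

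\section{Definitions and preliminaries}

We follow \cite{Jech} for forcing and constructibility and \cite{Barwise} for admissible sets. Reals are subsets of $\omega$, and subsets of an ordinal are identified with their characteristic functions. The least infinite $L$-cardinal above $\xi$ is written $\xi^{+L}$. By condensation,
\begin{equation}\label{cond}
\text{if $\lambda$ is an $L$-cardinal, each (regular) cardinal of $L_\lambda$ is one in $L$.}
\end{equation}

Let $L_\alpha(y)$ be the constructible hierarchy over the transitive closure of $\{y\}$. We call $\alpha$ {\em $y$-admissible} if $L_\alpha(y)$ is an admissible set of height $\alpha$. For a real $y$ and $\alpha>\omega$ this is the usual notion; the case $\alpha=\omega$ is irrelevant to \HP. In $\ZFC^-$ the $y$-admissibles are unbounded, and $L(y)=L[y]\models\ZFC^-$ for every set of ordinals $y$. We use $\Sigma$-replacement and the following freely.

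\begin{fact}
(\cite[Chapters II and V]{Barwise}) Let $N$ be admissible of height $\alpha$.
\begin{enumerate}[(1)]
\item If $y\in N$, then $\alpha$ is $y$-admissible, $L_\alpha(y)\subseteq N$, and $\gamma\mapsto L_\gamma(y)$ is $\Sigma_1$ over $N$, uniformly in $y$.
\item If $E\in N$ is a well-founded extensional relation, then its transitive collapse and the collapsing map belong to $N$.
\end{enumerate}
\end{fact}

For an infinite cardinal $\rho$, a {\em $\rho$-code for $\xi$} is a subset of $\rho$ which, via G\"odel pairing, is a well-ordering of a subset of $\rho$ of type $\xi$. An admissible set $N$ with $\rho\in N$ contains a $\rho$-code for $\xi$ if and only if $\xi\in N$ and $N\models|\xi|\le\rho$.

A {\em ground model} is a model of $\ZFC^-$, possibly with finitely many predicates allowed in the schemes, which has a definable well-ordering of type $\Ord$. Classes are definable. A class forcing has the {\em $\Ord$-c.c.} if all its antichains are sets.

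\begin{fact}\label{classforcing}
(M.~Stanley; see \cite[Theorems 2.4 and 3.1]{HKS}) A class forcing with the $\Ord$-c.c.\ over a ground model is pretame. It therefore satisfies the forcing theorem, and the extension, with predicates for the old model and the generic, is again a ground model.
\end{fact}

As usual we speak of generic extensions, although for relative consistency one only uses that the relevant axioms are forced. Fact \ref{classforcing} applies to the L\'evy collapse $\Col(\rho,{<}\Ord)$, for regular $\rho$, over a ground model of \ZFC. Indeed, given an antichain $\mathcal A$, take $\theta$ of cofinality $\rho$ such that each condition in $\Col(\rho,{<}\theta)$ which is compatible with a member of $\mathcal A$ is compatible with a member of $\mathcal A\cap\Col(\rho,{<}\theta)$. Then $\mathcal A\subseteq\Col(\rho,{<}\theta)$.

Remarkable cardinals are due to Schindler. We use the now customary form of the definition. Its equivalence with the original form, which is the one stated in \cite{CS}, is proved in \cite[\S2]{CG}.

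\begin{definition}
(\cite{Schindler}, \cite{CG}) A cardinal $\kappa$ is {\em remarkable} if $\Col(\omega,{<}\kappa)$ forces the following. For each $V$-regular $\theta>\kappa$ there are a $V$-regular $\bar\theta<\kappa$ and an elementary $j\colon H^V_{\bar\theta}\to H^V_\theta$ which sends its critical point to $\kappa$.
\end{definition}

A remarkable cardinal is inaccessible and is remarkable in $L$ \cite{Schindler}. Moreover, if $V=L$, then
\begin{equation}\label{cutoff}
\text{a remarkable $\kappa$ is remarkable in $L_\lambda$ for each cardinal $\lambda>\kappa$ with $L_\lambda\models\ZFC$,}
\end{equation}
because an embedding $j\in L[G]$ for $\theta<\lambda$ lies in $L_{\theta^+}[G]\subseteq L_\lambda[G]$.

We need just one consequence of remarkability, a stationarity principle.

\begin{definition}
Let $(\ast)$ be the following statement. For each $L$-cardinal $\mu>\omega_1$ and each $g\colon\mu^{<\omega}\to[\mu]^{\le\omega}$, there is a countably infinite $X\subseteq\mu$ whose order type is an $L$-cardinal and which is closed under $g$, that is, $g(t)\subseteq X$ for all $t\in X^{<\omega}$.
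\end{definition}

Part (1) of the next lemma is Schindler's \cite{Schindler}, and part (2) is the usual properness of countably closed forcing. We include the proofs.

\begin{lemma}\label{star}
\begin{enumerate}[(1)]
\item If $\kappa$ is remarkable in $L$ and $G$ is $\Col(\omega,{<}\kappa)$-generic over $L$, then $L[G]\models(\ast)$.
\item Countably closed forcing with the $\Ord$-c.c.\ over a ground model preserves $(\ast)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $(\ast)$ fails at $\mu$, let $g$ be the $<_{L[G]}$-least counterexample, and put $\theta=\mu^{+L}$. Then $\mu$ and $g$ are definable from $G$ in $L_\theta[G]=H_\theta^{L[G]}$. Take $j\colon L_{\bar\theta}\to L_\theta$ in $L[G]$ as in the definition of remarkability, with critical point $\delta$. Since $j$ fixes $\Col(\omega,{<}\delta)$ pointwise, it lifts to $j\colon L_{\bar\theta}[G\res\delta]\to L_\theta[G]$ with $j(G\res\delta)=G$. Thus $\mu,g\in\ran(j)$, and the countable set $X=\ran(j)\cap\mu$ is closed under $g$. Its order type $j^{-1}(\mu)$ is an $L$-cardinal by (\ref{cond}), a contradiction.

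(2) Let $p$ force $\dot g\colon\mu^{<\omega}\to[\mu]^{\le\omega}$. By recursion on the length of $t\in\mu^{<\omega}$, choose $p_t\le p$ which lies below $p_{t'}$ for all $t'\subseteq t$ and decides $\dot g(u)$ for all $u\in\ran(t)^{<\omega}$. Let $g(t)$ be the union of the decided values. Apply $(\ast)$ to $g$ to get $X$, and let $e\colon\omega\to X$ be onto. A lower bound of $(p_{e\res n}\mid n<\omega)$ forces that $X$ is closed under $\dot g$.
\end{proof}

\section{The strength of Harrington's Principle}

\subsection{The strength of $Z_2+\HP$}

We begin with the coding, in a form that also serves for $Z_3$. Throughout, $\rho$ is $\omega$ or $\omega_1$.

\begin{definition}
Let $s$ be a sequence of subsets of $\rho$ and let $\xi\le\dom(s)$. We say that $s$ is {\em $\rho$-reshaped at $\xi$} if $L_\alpha(s\res\xi)$ contains a $\rho$-code for $\xi$ whenever $\alpha>\rho$ is $(s\res\xi)$-admissible and is not an $L$-cardinal.
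\end{definition}

This property depends only on $s\res\xi$, and it is absolute between models with the same ordinals.

\begin{lemma}\label{coding}
Work in a ground model $W$ with $2^{<\rho}=\rho$. Let $\Omega=\rho^+$, or $\Omega=\Ord$ if all sets have size at most $\rho$. Suppose that the $L$-cardinals are unbounded in $\Omega$, and that $s$ is a sequence of length $\Omega$ which is $\rho$-reshaped at every $\xi<\Omega$. Then some ${<}\rho$-closed forcing, whose antichains have size at most $\rho$, adds a set $A\subseteq\rho$ such that every $A$-admissible $\alpha$ with $\rho<\alpha<\Omega$ is an $L$-cardinal.
\end{lemma}

\begin{proof}
For $\xi<\Omega$ let $w_\xi$ be the least $\rho$-code for $\xi^{+L}$. For {\em every} $\rho$-code $c\in W$ for $\xi$, put
\[
F(c)=s(\xi)\oplus w_\xi\subseteq\rho,
\]
the join with $s(\xi)$ on the even ordinals and $w_\xi$ on the odd ones.

We code $F$ by almost disjoint forcing. A condition is a pair $(t,E)$ of sets of size ${<}\rho$, where $t\subseteq\rho\times2^{<\rho}$ and $E$ consists of pairs $(i,c)$ with $i\in F(c)$. Let $(t',E')\le(t,E)$ if $t'\supseteq t$, $E'\supseteq E$, and $(i,c\res\beta)\notin t'\setminus t$ for all $(i,c)\in E$ and $\beta<\rho$. Unions give ${<}\rho$-closure. There are only $\rho$ first coordinates, and conditions with the same first coordinate are compatible.

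Let $a$ be the union of the first coordinates in the generic filter. For $c\subseteq\rho$ put
\[
F^*(c)=\bigl\{i<\rho\bigm|\{\beta<\rho\mid(i,c\res\beta)\in a\}\text{ is bounded in }\rho\bigr\}.
\]
Then $F^*(c)=F(c)$ for all $\rho$-codes $c\in W$, by density. If $i\in F(c)$, we can add $(i,c)$ to $E$. If $i\notin F(c)$, then for all large $\beta$ the sequence $c\res\beta$ is not an initial segment of any $d$ with $(i,d)\in E$, and we can add $(i,c\res\beta)$ to $t$. Let $A\subseteq\rho$ code the membership relation on the transitive closure of $\{a\}$.

Suppose that $\alpha\in(\rho,\Omega)$ is $A$-admissible but not an $L$-cardinal, and let $N=L_\alpha(A)$. Then $a\in N$, so $N$ is closed under $F^*$ and $F^*$ is $\Sigma_1$ over $N$. Call a sequence $u\in N$ an {\em attempt} if for each $\eta<\dom(u)$ there is a $\rho$-code $c\in L_\alpha(u\res\eta)$ for $\eta$ such that $u(\eta)$ is the even part of $F^*(c)$. This is a $\Sigma$ property over $N$. Every attempt is an initial segment of $s$: if $u\res\eta=s\res\eta$, then any such $c$ lies in $W$, so $u(\eta)=s(\eta)$.

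By induction, $s\res\xi$ is an attempt for each $\xi<\alpha$. At limits this follows from $\Sigma$-replacement in $N$. If $s\res\xi\in N$, then $\alpha$ is $(s\res\xi)$-admissible, so $L_\alpha(s\res\xi)$ contains a $\rho$-code $c$ for $\xi$, as $s$ is $\rho$-reshaped at $\xi$. Hence $s(\xi)\oplus w_\xi=F^*(c)\in N$, which gives the successor step.

This also shows that $w_\xi\in N$, and so $\xi^{+L}<\alpha$, for every $\xi<\alpha$. Thus $\alpha$ is a limit of $L$-cardinals, a contradiction.
\end{proof}

For $\Omega=\Ord$, a reshaped sequence is obtained by collapsing over a minimal model.

\begin{lemma}\label{top}
Assume \ZFC, $V=L[G]$ for a set $G$, and $2^{<\rho}=\rho$. Suppose that no $L$-cardinal $\lambda>\rho$ satisfies $L_\lambda\models\ZFC$. Then two successive ${<}\rho$-closed class forcings with the $\Ord$-c.c.\ give a model of $\ZFC^-$ in which all sets have size at most $\rho$ and, for some $A\subseteq\rho$, every $A$-admissible above $\rho$ is an $L$-cardinal.
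\end{lemma}

\begin{proof}
Force with $\Col(\rho,{<}\Ord)$. In the extension all sets have size at most $\rho$. Let $s(\eta)$ be the least $\rho$-code for $\eta^{+L}$. By Lemma \ref{coding} it suffices to show that $s$ is $\rho$-reshaped at every $\xi$; the coding forcing keeps all sets of size at most $\rho$, since each new set is the image of a name.

Let $N$ be admissible with $\rho,s\res\xi\in N$. We show that $N\models|\xi|\le\rho$. This is clear if $\xi\le\rho$, or if $\xi\le\eta^{+L}$ for some $\eta<\xi$. Otherwise $\xi>\rho$ is a limit cardinal of $L$, so the axiom of \ZFC\ that fails in $L_\xi$ is Replacement. Hence there is a cofinal map $h\colon\eta\to\xi$ with $\eta<\xi$ and $h\in L_{\xi+1}\subseteq N$. From $s\res\xi$ we obtain in $N$ a sequence of injections $\zeta\to\rho$, for $\zeta<\xi$. With $h$, these give an injection of $\xi$ into $\rho\times\rho$ in $N$.
\end{proof}

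\begin{theorem}\label{ztwo}
The theories $Z_2+\HP$ and \ZFC\ are equiconsistent.
\end{theorem}

\begin{proof}
Under $\ZFC^-+\HP$ the $L$-cardinals are unbounded. So $L$ satisfies the power set axiom, by condensation, and $L\models\ZFC$.

Conversely, assume $\ZFC+V=L$. Passing to the least $L_\lambda\models\ZFC$ if there is one, we may assume that there is none. Lemma \ref{top} with $\rho=\omega$ gives a model of $Z_2+\HP$.
\end{proof}

\subsection{The strength of $Z_3+\HP$}

\begin{theorem}\label{zthree}
These two theories are equiconsistent:
\begin{enumerate}[(1)]
\item $Z_3+\HP$;
\item $\ZFC\,+$ there is a remarkable cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), with witness $x$. As above, $L\models\ZFC$. We show that $\kappa=\omega_1$ is remarkable in $L$. Let $\theta>\kappa$ be regular in $L$ and let $\eta>\theta$ be $x$-admissible. Take a countable $X\prec L_\eta(x)$ with $x,\kappa,\theta\in X$ and $\delta=X\cap\kappa\in\kappa$. Let $\pi\colon L_{\bar\eta}(x)\to L_\eta(x)$ invert its collapse. Since $\bar\eta$ is $x$-admissible, it is an $L$-cardinal. So $\bar\theta=\pi^{-1}(\theta)<\kappa$ is regular in $L$, by (\ref{cond}). Now $\pi\res L_{\bar\theta}\colon L_{\bar\theta}\to L_\theta$ is elementary, has critical point $\delta$, and sends $\delta$ to $\kappa$.

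Let $G$ be $\Col(\omega,{<}\kappa)$-generic over $V$. In $L[G]$, enumerate $L_{\bar\theta}$ in type $\omega$ and form the tree of finite initial segments of such an embedding. It has a branch in $V[G]$, hence no rank function in $L[G]$, hence a branch in $L[G]$. By homogeneity, the existence of the embedding is forced over $L$. So (2) holds in $L$.

Now assume (2). We may suppose that $V=L$, that $\kappa$ is remarkable, and, by (\ref{cutoff}), that no cardinal $\lambda>\kappa$ satisfies $L_\lambda\models\ZFC$. Let $G$ be $\Col(\omega,{<}\kappa)$-generic. In $L[G]$ we have $\kappa=\omega_1$ and {\sf CH}, so Lemma \ref{top} applies with $\rho=\kappa$. It gives a model $W\models\ZFC^-$ with $\omega_1^W=\kappa$ and a set $A\subseteq\kappa$ in $W$ such that
\begin{equation}\label{above}
\text{every $A$-admissible ordinal above $\kappa$ is an $L$-cardinal.}
\end{equation}
By Lemma \ref{star}, $W\models(\ast)$. The set $H=H_{\omega_1}^W=H_{\omega_1}^{L[G]}$ has size $\kappa$. Joining a code for $H$ to $A$ preserves (\ref{above}), so we may assume that $H\in L(A)$. In particular $\omega_1^{L(A)}=\kappa$.

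We reshape over $L(A)$.

\begin{definition}
Let $\mathbb P\in L(A)$ consist of the sequences $p$ of reals, of length less than $\kappa$, such that
\begin{enumerate}[(i)]
\item for $\eta<\dom(p)$, $0\in p(\eta)$ if and only if $\eta\in A$, and
\item $p$ is $\omega$-reshaped at every $\xi\le\dom(p)$.
\end{enumerate}
The order is end-extension.
\end{definition}

The empty sequence is a condition. A condition of length $\gamma$ extends to any length $\beta$ with $\gamma<\beta<\kappa$: place an $\omega$-code for $\beta$, shifted by one, in the entry at $\gamma$, and otherwise do only what (i) requires.

\begin{claim}\label{key}
Forcing with $\mathbb P$ over $L(A)$ preserves $\omega_1$.
\end{claim}

\begin{proof}
Suppose that $p$ forces over $L(A)$ that $\dot f$ maps $\omega$ onto $\kappa$. Put
\[
R=\{(r,n,\eta)\mid r\le p\text{ and }r\Vdash\dot f(n)=\eta\}\subseteq H.
\]
Let $\mu>\kappa$ be $A$-admissible with $H,\mathbb P,R\in L_\mu(A)$. By (\ref{above}), $\mu$ is an $L$-cardinal. Working in $W$, apply $(\ast)$ to the Skolem functions of $L_\mu(A)$. This gives a countable $X\prec L_\mu(A)$ containing $\kappa,A,H,\mathbb P,R,p$ such that the order type $\bar\mu$ of $X\cap\mu$ is an $L$-cardinal.

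The set $X\cap H$ is transitive. Let $\delta=X\cap\kappa$. Then $X$ collapses to $L_{\bar\mu}(A\cap\delta)$, and $R$ collapses to $\bar R=R\cap X$. By elementarity, (\ref{above}) and (\ref{cond}),
\begin{equation}\label{reflected}
\text{every $(A\cap\delta)$-admissible $\alpha$ with $\delta<\alpha\le\bar\mu$ is an $L$-cardinal.}
\end{equation}

Take any descending sequence $p=p_0\ge p_1\ge\cdots$ in $\mathbb P\cap X$ which meets each set in $X$ that is dense below $p$. Let $q=\bigcup_kp_k$. Then $q\in H$ and $\dom(q)=\delta$. For each $n<\omega$ and $\eta<\delta$, the sets
\[
\{r\mid\exists\zeta\ (r,n,\zeta)\in R\}\quad\text{and}\quad\{r\mid\exists m\ (r,m,\eta)\in R\}
\]
lie in $X$ and are dense below $p$. Therefore
\[
f=\{(n,\eta)\mid\exists\xi<\delta\ (q\res\xi,n,\eta)\in\bar R\}
\]
is a function from $\omega$ onto $\delta$.

It follows that $q\in\mathbb P$. Only (ii) at $\xi=\delta$ needs proof. Let $\alpha$ be $q$-admissible and not an $L$-cardinal. Then $\alpha>\delta$, and $A\cap\delta\in L_\alpha(q)$ by (i). So $\alpha$ is $(A\cap\delta)$-admissible, and (\ref{reflected}) gives $\alpha>\bar\mu$. Hence $\bar R\in L_{\bar\mu}(A\cap\delta)\subseteq L_\alpha(q)$. Thus $f\in L_\alpha(q)$, and $\delta$ is countable there.

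But now $q\le p$ and $q$ forces $\dot f=\check f$, whose range is $\delta<\kappa$. This contradicts the choice of $p$.
\end{proof}

Let $s$ be the union of a $\mathbb P$-generic filter over $L(A)$. In $L(A)[s]$ we have $\omega_1=\kappa$, and $s$ is a sequence of length $\kappa$ which is $\omega$-reshaped at every $\xi<\kappa$. The $L$-cardinals are unbounded in $\kappa$. By Lemma \ref{coding} with $\rho=\omega$ and $\Omega=\kappa$, there is a c.c.c.\ extension of $L(A)[s]$ with a real $x$ such that every countable $x$-admissible is an $L$-cardinal.

This extension satisfies $\ZFC^-$ and has $\omega_1=\kappa$. In it $x$ witnesses \HP. For if $\alpha$ were a counterexample, we could take an $x$-admissible $\beta>\alpha$ such that $\alpha$ is not a cardinal in $L_\beta$. Collapsing a countable elementary substructure of $L_\beta(x)$ containing $x$ and $\alpha$ would give a countable counterexample.

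Finally, $L[x]$ satisfies $\ZFC^-$ and has an uncountable ordinal, so by condensation its reals form a set of size $\omega_1^{L[x]}$. Let $\gamma=\omega_2^{L[x]}$ if this exists, and $\gamma=\Ord$ otherwise. Then $L_\gamma[x]\models Z_3+\HP$.
\end{proof}

Theorems \ref{ztwo} and \ref{zthree} together are Theorem \ref{main}. We recover the main consequence drawn in \cite{CS}.

\begin{corollary}
If $Z_3+\HP$ is consistent, then it does not prove that $0^\sharp$ exists.
\end{corollary}

\begin{proof}
Work in $Z_3+\HP$ and suppose that $0^\sharp$ exists. Iterating it gives an $L$-inaccessible $\lambda>\omega_1$. By the first half of the proof of Theorem \ref{zthree} and (\ref{cutoff}), $L_\lambda$ is a model of \ZFC\ with a remarkable cardinal. By the second half, $Z_3+\HP$ is consistent. Now apply G\"odel's second incompleteness theorem.
\end{proof}

\end{document}
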